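\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\widetilde{\mathcal{O}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tmg}{\operatorname{TMG}}
\newcommand{\tsg}{\operatorname{TSG}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sq}{\operatorname{Sq}}

\title{Asymptotic enumeration of temporally connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph whose edges are ordered in time is temporally connected if every vertex reaches every other one along an increasing path. On $n$ vertices, this requires $2n-4$ edges and becomes typical at $\frac32 n\log n$ edges. We obtain an asymptotic formula for the number of temporally connected multigraphs with $m$ edges, uniformly from $m=2n-4$ to $m=n\log n-K n\log\log n$, where $K$ is a constant. In particular, the gossip problem has $(1+o(1))\,((n-1)!\,(n-2)!)^2/4$ optimal solutions. In this whole range, almost all those multigraphs are connected through one central edge or one central $4$-cycle. The range is asymptotically the largest possible: this structure disappears in a phase transition at $m\sim n\log n$, and we determine the exponent of the probability of temporal connectivity on both sides. Simple graphs are counted for $m=\bigO(n)$.

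\noindent\textbf{keywords.} temporal graphs, gossip problem, asymptotic enumeration, generating functions, phase transition
\end{abstract}

\section{Introduction}

Each of $n$ persons holds a secret, and two persons who call each other exchange all they know. This article estimates the number $\tmg_{n,m}$ of sequences of $m$ calls after which everybody knows everything. Such a sequence is a multigraph with labeled vertices and labeled edges, in which every ordered pair of vertices is joined by a path with increasing labels. It is said to be \emph{temporally connected}. The number of those where no pair calls twice is denoted by $\tsg_{n,m}$.

\subsection{Related works}

Connected graphs have been counted at all densities between trees and the connectivity threshold. After Cayley's formula and the work of \citet{W80} on small excesses, a uniform asymptotic formula was found by \citet{BCM90}. Other proofs are due to \citet{PW05} and \citet{HS06}, and \citet{dP16} obtained a complete expansion when the excess is linear. He labels the edges of his multigraphs, which simplifies their generating functions. If the labels are read as times, reachability is neither symmetric nor transitive. There is then no decomposition into components, and the logarithm that gives access to connected graphs has no analogue.

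Temporal connectivity is well understood at the two ends of the range. At the sparse end, the minimal number of calls is $2n-4$ for $n\geq4$ \citep{T71,BS72,HMS72}. Every optimal solution contains a $4$-cycle \citep{KS80,Bu81}. \citet{We82} counted the optimal solutions in which nobody hears their own secret, and \citet{La95} classified the central parts of optimal solutions. \citet{CCS26} give a recent account of this structure theory.

At the dense end, \citet{Mo72}, \citet{BoS79} and \citet{Ha81} studied uniformly random calls, and the expected number needed is asymptotic to $\frac32 n\log n$. \citet{CRRZ} proved that this is a sharp threshold, for simple graphs as well. They also showed that gathering all the secrets at one vertex, before spreading them from it, becomes possible only at $2n\log n$ edges.

We are not aware of an asymptotic formula for $\tmg_{n,m}$ anywhere below the threshold, even at $m=2n-4$.

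\subsection{Motivations and contributions}

Theorem~\ref{th:main} is a temporal counterpart of the formulas of Cayley and of Bender, Canfield and McKay. Let $N=\binom n2$ and
\begin{equation}\label{eq:F}
F(z)=\frac{1+3Nz}{4}\left(\frac{(n-1)!\,(n-2)!\,z^{n-2}}{\prod_{j=2}^n\big(1-(N-j(n-j))z\big)}\right)^{2}.
\end{equation}
The theorem states that, for some constant $K$,
\[
\tmg_{n,m}\sim[z^m]F(z)\qquad\text{uniformly for}\quad 2n-4\leq m\leq n\log n-Kn\log\log n.
\]
It also gives a closed form in terms of the solution of $\lambda\coth\lambda=m/(2n)$. Theorem~\ref{th:simple} deduces the asymptotics of $\tsg_{n,m}$ for $m=\bigO(n)$.

A second motivation is structural. Temporally connected graphs need not contain anything like a spanning tree: some have $\Theta(n^2)$ edges, none of which can be removed \citep{AF16}. We show that in the above range almost all of them contain a temporally connected spanning subgraph with at most $2n-3$ edges. It gathers the secrets at one edge, the \emph{pivot}, or at a $4$-cycle, the \emph{square}, and spreads them from there. A pivot exists with probability $1-(4\cosh\lambda-3)^{-1}+o(1)$, so both structures matter when $m$ is linear in $n$.

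The bound $n\log n$ is a true phase transition. According to Theorem~\ref{th:dense}, a sequence of $m\sim\gamma n\log n$ random calls is temporally connected with probability
\[
\exp\big(-n^{1-\gamma/2+o(1)}\big)\quad\text{if }0<\gamma\leq1,
\qquad
\exp\big(-n^{3/2-\gamma+o(1)}\big)\quad\text{if }1\leq\gamma<3/2 .
\]
Pivots and squares disappear at $m=n\log n+\bigO(n\log\log n)$.

The main difficulty is the upper bound. Below the transition, temporal connectivity has probability less than $e^{-\sqrt n}$, and every other way of achieving it must be shown to be rarer still. Several ingredients are borrowed. The decomposition of a broadcast into stages is classical in the study of random calls. Pivots and squares are the classical constructions with $2n-3$ and $2n-4$ calls. Sorting kernels by their number of cycles is Wright's idea, and an exponential tilt was used to count connected graphs by \citet{HS06}. Our kernels are related to those of \citet{La95}, although they are defined differently.

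\subsection{Structure of the article}

Section~\ref{sec:models} sets up the models and sketches the proof. Section~\ref{sec:broadcasts} studies the spread of information from one fixed set. Section~\ref{sec:kernels} bounds the weight of the multigraphs that have neither pivot nor square. Multigraphs are counted in Section~\ref{sec:multi} and simple graphs in Section~\ref{sec:simple}. Section~\ref{sec:dense} establishes the phase transition. The saddle-point computations are in Appendix~\ref{sec:saddle}.

\section{Models and outline of the method}\label{sec:models}

\subsection{Notations}

The vertex set is $\{1,\ldots,n\}$, and $n$ tends to infinity. The letter $c$ stands for positive constants. We write $\softO(f)$ for $\bigO(f\log^C n)$, where $C$ is an absolute constant. The constant $K$ is chosen last, large compared with all those exponents. A \emph{cover} of a family of sets is a set that meets all its members.

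\begin{lemma}\label{th:cover}
(a) Consider two families of at most $n$ sets of vertices, such that each member of the first meets each member of the second. Let $j$ be a positive integer. If neither family has a cover of size at most $j(1+\log n)$, then one can choose at most $j$ members in each so that the two unions share at least $j^2/4$ vertices.

(b) For two sets $A$, $B$ and a uniform permutation $\pi$ of the vertices, $|A\cap\pi B|\geq p$ holds with probability at most $(e|A||B|/(np))^p$.
\end{lemma}

\begin{proof}
\citet{Lo75} proved that the cover number of a family of at most $n$ sets is at most $1+\log n$ times its fractional cover number. By linear programming duality, the first family thus carries a probability distribution under which each vertex $v$ lies in the random member with probability $\mu(v)\leq1/j$. Define $\mu'$ likewise for the second family. Since the members intersect, $\sum_v\mu(v)\mu'(v)\geq1$. The union of $j$ independent members of the first family contains $v$ with probability at least $j\mu(v)/2$, and similarly for the second. The expected size of the intersection is therefore at least $j^2/4$. Part~(b) is the union bound over the subsets of $A$ of size $\lceil p\rceil$.
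\end{proof}

\subsection{Multigraph model}

A temporal multigraph is a \emph{word} over the alphabet of the $N$ pairs of vertices. The occurrences of letters are the \emph{calls}. The calls of a vertex split its time line into \emph{segments}. A segment leads to the call that ends it, and a call leads to the two segments that it starts. The reflexive and transitive closure of this relation is called \emph{reaching}. A word is temporally connected if each first segment reaches each last segment.

A set of calls or segments is \emph{broadcasting} if every last segment is reached from it, and \emph{collecting} if every first segment reaches it. Its \emph{cone} at time $t$ consists of the vertices whose segment at time $t$ is reached from it. Its \emph{backward cone} is defined symmetrically. A set of vertices considered at a given time is identified with the set of their current segments. By default, this time is the beginning of the word for a broadcasting set, and its end for a collecting set. Reversing the word exchanges the two notions.

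A \emph{cut} splits a word into a \emph{past} and a \emph{future}. We write $A(u)$ for the cone at the cut of the first segment of $u$, and $B(w)$ for the backward cone at the cut of the last segment of $w$. The sets $A(u)$ depend only on the past, and their covers are the sets collecting at the cut. The sets $B(w)$ depend only on the future, and their covers are the broadcasting sets. Temporal connectivity means that $A(u)\cap B(w)\neq\emptyset$ for all $u,w$.

\begin{definition}
A \emph{pivot} is a call that is both collecting and broadcasting. A \emph{square} is a collecting pair of calls $v_1v_3$, $v_2v_4$ on four distinct vertices, followed by a broadcasting pair of calls $v_1v_2$, $v_3v_4$. It is \emph{tight} if none of the four vertices has another call between its two calls in the square.
\end{definition}

A word with a pivot or a square is temporally connected. For each vertex outside the pivot or square, keep only the call that brings it into the backward cone and the call that brings it into the cone. This leaves a temporally connected subword with $2n-3$ calls in the case of a pivot, and $2n-4$ in the case of a square.

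\subsection{Boltzmann model}

Let $\rho>0$ and $x=1/(N+n\rho)$. Under the Boltzmann law $\PP$, each word of length $m$ has probability $(1-Nx)x^m$. Equivalently, each pair calls according to a Poisson process of rate $1/n$ on $[0,T]$, where $T$ is an independent exponential variable of rate $\rho$. The expected number of cuts at which the past and the future satisfy a given property is
\begin{equation}\label{eq:cut}
(1-Nx)^{-1}\,(\PP\otimes\PP)(\text{property}),
\end{equation}
and $(1-Nx)^{-1}\leq n$ if $\rho\geq1$. Under $\PP\otimes\PP$, relabeling the future by a uniform permutation does not change the law.

In Sections~\ref{sec:broadcasts} to~\ref{sec:simple}, we set $D=\max(1,n/\rho)$ and assume
\begin{equation}\label{eq:range}
\sqrt n\,(\log n)^{K/2}\leq\rho\leq n^2,\qquad\text{so that}\qquad D/\rho\leq D^2/n\leq(\log n)^{-K}.
\end{equation}

\subsection{Outline of the method}

\paragraph{Pivots and squares.}
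A word with a pivot or a square is made of two broadcasts placed back to back. Broadcasts have rational generating functions, and this leads to~\eqref{eq:F}.

\paragraph{Bottlenecks.}
When a small set is conditioned to be broadcasting, the sets $B(w)$ that are hardest to meet have size about $D$. Two random sets of size $D$ rarely intersect if $D^2$ is small compared with $n$, which is the origin of the bound $n\log n$. We deduce that all the necessary intersections take place in $\softO(1)$ vertices.

\paragraph{Kernels.}
From this bottleneck we extract a small acyclic network, the kernel, which joins a collecting set of calls to a broadcasting one. Its weight is an integral over the times of its nodes. The theorem that $2n-4$ calls are necessary, applied at every time scale, bounds this integral. Each independent cycle after the first costs a factor $\softO(D^2/n)$, and only the square remains.

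\section{Broadcasts}\label{sec:broadcasts}

\subsection{Generating functions}

Fix four distinct vertices $v_1,\ldots,v_4$. A \emph{marked word} has a distinguished call $v_3v_4$, made while $v_3$ and $v_4$ are outside the cone of $\{v_1,v_2\}$, such that this call and the first segments of $v_1,v_2$ form a broadcasting set. Let $N_j=N-j(n-j)$.

\begin{proposition}\label{th:gf}
Counted by length, the words in which $k$ given vertices form a broadcasting set, and the marked words, have generating functions
\[
\Br_k(z)=\frac{\prod_{j=k}^{n-1}j(n-j)z}{\prod_{j=k}^n(1-N_jz)},
\qquad
\Sq(z)=\frac{\Br_2(z)}{(n-2)(n-3)z}\sum_{j=2}^{n-2}\frac{1-N_{j+1}z}{j(j+1)} .
\]
Uniformly in $m$, we have $[z^m]\,Nz\Br_2(z)(\Br_2(z)+\Sq(z))=(1+\softO(1/n))\,[z^m]F(z)$.
\end{proposition}

\begin{proof}
The word is at \emph{stage} $j$ while the cone has $j$ vertices. At this stage, $j(n-j)$ calls are \emph{informing}, that is, enlarge the cone, and the $N_j$ others are \emph{idle}. This gives $\Br_k$. A marked call moves from some stage $j$ to stage $j+2$. By symmetry, a fraction $\binom{n-j}2/\binom{n-2}2$ of the prefixes ending at stage $j$ leave $v_3,v_4$ outside the cone. The factors $j(n-j)z$, $(j+1)(n-j-1)z$ and $(1-N_{j+1}z)^{-1}$ of $\Br_2$ are then replaced by one factor $z$, which gives $\Sq$. Finally,
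\[
Nz\left(1+\frac{\Sq(z)}{\Br_2(z)}\right)=\frac14+\bigO(1/n)+\left(\frac{3N}4+\bigO(n\log n)\right)z,
\]
while $F(z)=\frac14(1+3Nz)\Br_2(z)^2$.
\end{proof}

\subsection{Conditioned broadcasts}

Set $r_j=j(n-j)/n$. Under $\PP$, a given set of $k$ vertices is broadcasting with probability
\[
h_k=(1-Nx)\Br_k(x)=\prod_{j=k}^{n-1}\frac{r_j}{\rho+r_j}.
\]
We write $h=h_1$. Since $1/2\leq r_j\leq n/4$ for $1\leq j<n$, we have
\begin{equation}\label{eq:h}
h_k\leq n^{\bigO(k)}h,\qquad h_{k-s}/h_k\leq e^{-s/D},\qquad (1-Nx)F(x)=\Theta\big(h^2\rho(n+\rho)\big).
\end{equation}

Let $\QQ_S$ be the law $\PP$ conditioned on the set $S$ being broadcasting. By the Markov property, it has the following description. The stages $j=|S|,\ldots,n$ last independent exponential times $E_j$ of rates $\rho+r_j$. Each informing call joins a uniform vertex of the cone, the \emph{parent}, to a uniform vertex outside it. Given the informing calls, the idle calls form Poisson processes of rate $1/n$. The size of the cone at time $t$ is denoted by $Z(t)$.

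\begin{lemma}\label{th:durations}
Outside an event of probability $\bigO(e^{-c\rho})$, the sums $\sum_j(1-j/n)E_j$ and $\sum_j(j/n)E_j$ over any interval of stages are within $1$ of their means. The means of their terms satisfy
\[
\frac{1-j/n}{\rho+r_j}\leq\frac1{\rho+j},\qquad
\frac{j/n}{\rho+r_j}\leq\frac1{\rho+n-j},\qquad
\frac{j/n}{\rho+r_j}\geq\frac1{2\rho+n-j}\quad\text{if }j\geq n/2 .
\]
In particular, $T\leq2\log n$ outside this event.
\end{lemma}

\begin{proof}
The inequalities are immediate. Each term is exponential with mean at most $1/\rho$, and the squares of the means sum to $\bigO(1/\rho)$. Bernstein's inequality and a union bound over the intervals conclude the proof.
\end{proof}

The next lemma says that the vertices missed by a large cone have small backward cones. The sets $B(w)$ are taken at time $0$.

\begin{lemma}\label{th:cones}
Let $S'\subset S$ with $1\leq|S|\leq n/4$, and let $1\leq j\leq\ell$ be integers. Let $t_*$ be the time at which the cone of $S$ reaches size $\lceil n/2\rceil$. Under $\QQ_S$, the following holds outside an event of probability $\bigO(n^j(3/4)^\ell+e^{-cn/D})$.

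(a) If the cone of $S'$ has at least $n/4$ vertices at time $t_*$, then for any $j$ vertices $w$ not reached from $S'$, the union of the sets $B(w)$ has size $\bigO(\ell D\log n)$.

(b) If $S'$ is not broadcasting, it misses some set $B(w)$ of size $\bigO(\ell D\log n)$.
\end{lemma}

\begin{proof}
Let $Y$ be the cone of $S'$ at time $t_*$. If it has fewer than $n/4$ vertices, complete it to size $\lceil n/4\rceil$ with uniform vertices of the cone of $S$. In that case, $Y$ is broadcasting from time $t_*$ with probability $h_{\lceil n/4\rceil}/h_{\lceil n/2\rceil}\leq e^{-cn/D}$. So it suffices to bound the backward cone of any $j$ vertices not reached from $Y$. We draw $j$ vertices independently and uniformly. We show that, with probability $1-\bigO((3/4)^\ell)$, one of them is reached from $Y$ or their backward cone is small. The union bound then costs a factor $n^j$.

Fix durations satisfying Lemma~\ref{th:durations}, relabel the vertices at random, and read the word backward. Let $\mathcal Z(t)$ be the cone of $S$, let $\mathcal B(t)$ be the backward cone of the $j$ vertices, and let $X=|\mathcal B\cap\mathcal Z|$. The informing call of stage $i$ removes from $\mathcal Z$ a uniform vertex, whose parent is uniform among the $i$ remaining ones. It does not increase $X$, and it adds a vertex to $\mathcal B\setminus\mathcal Z$ with probability at most $2X/(i+1)$.

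Stop the reading if it meets a time $t\geq t_*$ with $X\geq\ell$. Given what has been read, the law of the earlier part is invariant under permutations of $\mathcal Z(t)$. So $Y$, given its size, is a uniform subset of $\mathcal Z(t)$, and it avoids $\mathcal B(t)$ with probability at most $(3/4)^\ell$. We may thus assume $X<\ell$ on $[t_*,T]$.

A Yule process with $\ell'$ initial individuals and integrated birth rate $I$ ends as a sum of $\ell'$ independent geometric variables of mean $e^I$. By Chernoff's bound, it exceeds $4\ell'e^I$ with probability at most $e^{-\ell'}$. Before $t_*$, the number $X$ grows at rate at most $XZ/n$, and $\int_0^{t_*}Z/n=\bigO(1)$. Hence $X=\bigO(\ell)$ throughout. As long as this holds, the conditional probabilities that informing calls add to $\mathcal B\setminus\mathcal Z$ sum to $\bigO(\ell\log n)$, so they add $\bigO(\ell\log n)$ vertices. Finally, idle calls make $\mathcal B\setminus\mathcal Z$ grow at rate at most $1-Z/n$ per element, and $\int_0^T(1-Z/n)\leq\log D+\bigO(1)$. Comparison with a Yule process that contains all the added vertices from the start gives $|\mathcal B(0)|=\bigO(\ell D\log n)$. Each of those three steps fails with probability at most $e^{-\ell}$.
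\end{proof}

Set $q=\lfloor\log^6n\rfloor$. A word is \emph{tame} if every set of at most $q$ vertices that is not broadcasting misses some $B(w)$ of size at most $D\log^{10}n$. Apply part~(b) with $j=1$ and $\ell=\lceil\log^8n\rceil$ to all $S'\subset S$ with $|S|\leq2q$. With~\eqref{eq:h}, this gives
\begin{equation}\label{eq:tame}
\PP(\text{some set of at most $q$ vertices is broadcasting, and the word is not tame})\leq h\,e^{-c\log^8n}.
\end{equation}

\section{Kernels}\label{sec:kernels}

An event is \emph{negligible} if its probability under $\PP$ is $\bigO(h^2n^{-C})$ for every constant $C$.

\subsection{Bottlenecks}

\begin{lemma}\label{th:waist}
Outside a negligible event, a temporally connected word has a cut with a collecting set and a broadcasting set of at most $\log^4n+1$ vertices each.
\end{lemma}

\begin{proof}
As the cut moves forward, the minimum size of a collecting set decreases from $n$ to $1$, and that of a broadcasting set increases from $1$ to $n$. Each changes by at most $1$ per call. At some cut, both therefore lie in $\{k,k+1\}$ for some $k$. Lemma~\ref{th:cover}(a) with $j=\lceil3\sqrt n\rceil$ gives $k=\bigO(\sqrt n\log n)$. We fix $k>\log^4n$ in this range and use~\eqref{eq:cut}. The sizes of both sets are at most $k+1$ with probability at most $n^{\bigO(k)}h^2$.

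Split a minimum broadcasting set $S$ of the future into two halves. One of them, $S'$, has a cone of size at least $n/4$ at time $t_*$. Consider the family of the sets $B(w)$ that miss $S'$. By minimality of $S$, it has no cover with fewer than $\lfloor k/2\rfloor$ vertices. Let $j=\lfloor k/(3\log n)\rfloor$ and $\ell=\lceil k\log^2n\rceil$. By Lemma~\ref{th:cones}(a), we may assume that any $j$ members of this family have a union of size $\bigO(jD\log^4n)$. We select a family of sets $A(u)$ in the same way.

Now relabel the future at random. By Lemma~\ref{th:cover}(a), temporal connectivity requires that two such unions share $j^2/4$ vertices. By Lemma~\ref{th:cover}(b), the total probability, including the exceptions in Lemma~\ref{th:cones}, is at most
\[
n^{\bigO(k)}h^2\left(n^j(3/4)^\ell+e^{-cn/D}+n^{2j}\,\softO(D^2/n)^{j^2/4}\right).
\]
The numbers $\ell$, $n/D$ and $j^2$ are all at least $ck\log^2n$. So the sum over $k$ is negligible.
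\end{proof}

\begin{lemma}\label{th:bottleneck}
Outside a negligible event, a temporally connected word has a cut and a set $R$ of at most $q$ vertices such that $A(u)\cap B(w)\cap R\neq\emptyset$ for all $u,w$.
\end{lemma}

\begin{proof}
Consider the cuts of Lemma~\ref{th:waist}, whose expected number is at most $h^2e^{\bigO(\log^5n)}$. By~\eqref{eq:tame}, we may assume that the future and the reversed past are tame. Fix them, and relabel the future by a uniform permutation $\pi$. We build $R$ from the empty set, revealing $\pi^{-1}$ on $R$ only.

Suppose that $A(u)\cap\pi B(w)\cap R$ is empty for some $u,w$, and let $R'=A(u)\cap R$. Then $R'$ is not broadcasting and $R\setminus R'$ is not collecting. By tameness, there are sets $A(u')$ and $\pi B(w')$ of size at most $D\log^{10}n$ that miss $R\setminus R'$ and $R'$ respectively. They can be chosen from the revealed values, and they do not meet in $R$. Temporal connectivity forces them to meet outside $R$, which has conditional probability $\softO(D^2/n)\leq1/2$. We then add a common vertex to $R$ and continue. More precisely, there are $\softO(D^2)$ choices for this vertex and its preimage, each of conditional probability at most $1/(n-q)$, and we sum over those choices. So the construction lasts $q$ steps with probability at most $2^{-q}$, which gives a negligible contribution.
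\end{proof}

\begin{definition}
A \emph{certificate} consists of a collecting set of calls, the \emph{inputs}, and a broadcasting set of calls, the \emph{outputs}, such that every input reaches every output.
\end{definition}

\begin{lemma}\label{th:certificate}
Outside a negligible event, a temporally connected word has a certificate with at most $\log^9n$ inputs and outputs in total.
\end{lemma}

\begin{proof}
Take the cut and the set $R$ from Lemma~\ref{th:bottleneck}. This set is collecting and broadcasting. The \emph{type} of a segment in the future is the set of vertices of $R$ that reach it from the cut. A nonempty type $\tau$ is \emph{deficient} if $R\setminus\tau$ is broadcasting. Let $f=\lceil\log^8n\rceil$. We claim that, under $\QQ_R$ and with probability $1-\bigO(e^{-cf})$, fewer than $f$ calls join two deficient types.

Fix $\tau$, and stop when $fD$ vertices first carry this type. They lie in the cone of $R$ and outside the cone of $R\setminus\tau$. By the Markov property and~\eqref{eq:h}, the type is then deficient with probability at most $e^{-f}$. There are at most $2^q$ types, so we may assume that no deficient type is ever carried by $fD$ vertices.

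Maintain a list of types, initially the singletons. A call is \emph{rare} if the types of both its endpoints are listed and are each carried by fewer than $fD$ vertices at that moment. After a rare call, the union of the two types is added to the list. Until the $f$th rare call, rare calls occur at rate at most $((q+f)fD)^2/n=\softO(D^2/n)$. So $f$ of them occur before time $2\log n$ with probability at most $2^{-f}$, and we may assume $T\leq2\log n$. Nonempty subsets of a deficient type are deficient. By induction on the calls, every deficient type that appears is listed, and every call between two deficient types is rare. This proves the claim.

The same holds in the past, where the type of a segment is the set of vertices of $R$ that it reaches at the cut, and $\tau$ is deficient if $R\setminus\tau$ is collecting. The union bound over the cut and $R$ gives a factor $n^{\bigO(q)}h^2$, so the exceptions are negligible.

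A future type is \emph{good} if it meets all the sets $A(u)\cap R$, and a past type is \emph{good} if it contains one of them. Each $A(u)\cap R$ is broadcasting. It follows on both sides that a nonempty type that is not good is deficient. Every last segment has a good type. Follow good types backward from it for as long as possible. We end at the segment of a vertex of $R$ at the cut, or just after a call between two deficient types. This yields a broadcasting set of at most $q+2f$ segments with good future types. Symmetrically, we get a collecting set of at most $q+2f$ segments with good past types. Good past types meet good future types, so each segment of the collecting set reaches each segment of the broadcasting set.

If the two sets share a segment, the call that starts it is a pivot, which is a certificate by itself. Otherwise, take as inputs the calls that end the collecting segments, and as outputs the calls that start the broadcasting ones.
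\end{proof}

\subsection{Minimal certificates}

Consider a temporally connected word without pivot. View it as an acyclic digraph, whose nodes are the calls and whose arcs are the segments between two calls. Choose a certificate with $a$ inputs and $b$ outputs, and a subgraph $H$ containing a path from each input to each output. Make this choice so as to minimize first $a+b$, then the number of arcs of $H$. It has the following properties.

\begin{enumerate}
\item We have $a,b\geq2$, because there is no pivot. The inputs form a minimal collecting set, so none of them reaches another. Symmetrically, the outputs form a minimal broadcasting set. All inputs come strictly before all outputs.
\item Each node of $H$ lies on a path from an input to an output. Hence only the inputs of $H$ reach an input, and only the outputs are reached from an output.
\item Each input has two outgoing arcs in $H$, since it could otherwise be replaced by its successor. Each output has two incoming arcs.
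\item No node that is reached from two inputs reaches all the outputs, since it could replace those two inputs. The symmetric statement holds as well.
\item The number $g$ of \emph{branch nodes}, those of degree at least $3$ in $H$, is at most $(ab)^2$. Indeed, give generic lengths to the arcs. By minimality, $H$ is the union of the $ab$ shortest paths from inputs to outputs. Two of them intersect in a subpath or not at all, and each branch node is an end of such a subpath.
\end{enumerate}

The \emph{kernel} $\Gamma$ is obtained from $H$ by suppressing the nodes with one incoming and one outgoing arc. It is connected, and its nodes are the inputs, the outputs and the branch nodes. Let $\nu$ be its cyclomatic number, the number of arcs minus the number of nodes plus one.

\begin{lemma}\label{th:kernel}
(a) Suppose that a time interval contains the last input and the first output, and that it contains $a'$ inputs, $b'$ outputs and $g'$ branch nodes. Then $a'+b'-g'\leq2+\mathbf 1_{a'\geq2}+\mathbf 1_{b'\geq2}$.

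(b) We have $\nu\geq1$, and $\Gamma$ has $\bigO(\nu)$ nodes and arcs. If $\nu=1$, then $\Gamma$ consists of two inputs, two outputs and the four arcs between them.

(c) Let $t$ be a time before the last input. The number of arcs that span $t$, minus the number of inputs before $t$, is at most $\nu$. It is at most $\nu-1$ if at least two inputs come after $t$. The symmetric statement holds after the first output.
\end{lemma}

\begin{proof}
(a) If $a'=1$, the input reaches $b'$ outputs along a binary tree, so $b'\leq g'+2$. The case $b'=1$ is symmetric, and the case $a'=b'=1$ is trivial. It remains to prove $a'+b'-g'\leq4$. Take the subgraph induced by the interval, and add pendant arcs until every node has two incoming and two outgoing arcs. Match incoming with outgoing arcs at each node. This decomposes the arcs into $n'$ directed lines, which we view as persons, the nodes being calls between them. There are $2a'$ persons whose line starts at an input, and each of them reaches the $2b'$ persons whose line ends at an output. Adding $n'-2a'$ calls at the beginning and $n'-2b'$ calls at the end, we obtain a temporally connected word. It has at least $2n'-4$ calls \citep{BS72}, so $a'+b'+g'\geq2a'+2b'-4$.

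(b) Inputs and outputs have degree $2$, so $\nu\geq1+g/2$. Part~(a) gives $a+b\leq g+4$.

(c) The nodes after $t$ induce a connected graph $\Gamma'$, since each of them reaches an output and the last input reaches all the outputs. Each component of the graph induced by the nodes before $t$ contains an input. So $\nu$ is at least the stated difference plus the cyclomatic number of $\Gamma'$. Suppose that $\Gamma'$ is a tree and contains two inputs. Their paths to any given output first meet at the unique sink of the undirected path between them. This node reaches all the outputs, which contradicts Property~4.
\end{proof}

\subsection{The weight of a kernel}

Two functions describe the time scales of the problem:
\[
u(t)=\min\big(1,\max(|t|,1/\rho)\big),\qquad y(t)=\max\big(-\log D,\min(t,\log D)\big).
\]

Let $b\leq\log^9n$ and $0=\theta_1<\cdots<\theta_b$. Add $b$ calls to a Boltzmann word at those times, on independent uniform pairs. Let $\mathcal M$ be the event that $\theta_b\leq T$ and that they form a minimal broadcasting set. Now $Z(t)$ is the size of their cone. Set $\Lambda=\log^{11}n$. The cone is \emph{regular} if each stage lasts at most $\Lambda/\rho$, and if the sums of Lemma~\ref{th:durations}, computed with the actual durations, are within $2$ of the means given there.

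For a regular cone, $T\leq2\log n$, and the following holds for $0\leq t\leq t'\leq T$, as well as with $Z(t-)$ in place of $Z(t)$ when $t>0$:
\begin{gather}
Z(t)\geq\rho t/\Lambda,\qquad \rho+Z(t)\geq c\rho\,e^{y(t)},\label{eq:growth}\\
\int_t^{t'}(1-Z/n)\leq y(t')-y(t)+\bigO(1),\qquad
\int_t^TZ/n\geq\log\frac{\rho+n-Z(t)}{\rho}-\bigO(1).\label{eq:integrals}
\end{gather}
The first inequality is immediate. The second is clear when $Z(t)>n/2$, and otherwise it follows from $t\leq\log(1+Z(t)/\rho)+\bigO(1)$. For the third, note that the integral after time $\log D$ is at most $\log\frac{\rho+n}{\rho+Z(\log D)}+\bigO(1)=\bigO(1)$. The fourth follows by summing the last bound of Lemma~\ref{th:durations} over the stages after $\max(Z(t),n/2)$.

\begin{lemma}\label{th:outputs}
With integrals taken over $\theta_2,\ldots,\theta_b$, we have $\int\PP(\mathcal M)\leq n^{\bigO(b)}h$ and $\int\PP(\mathcal M,\ \text{not regular})\leq e^{-\Lambda/3}h$. Moreover,
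\[
\PP(\mathcal M,\ \text{regular})\leq\frac h\rho\prod_{l=1}^b\softO\big(u(\theta_l)^{-2}e^{-y(\theta_l)}\big).
\]
\end{lemma}

\begin{proof}
On $\mathcal M$, each added call joins two vertices outside the cone. Let $\QQ$ be the law under which the cone evolves as a conditioned broadcast between the times $\theta_l$, and gains two uniform new vertices at each of them. Write $z_l=Z(\theta_l-)$. By the Markov property, the density of $\PP$ with respect to $\QQ$ on $\mathcal M$ is $h_2\prod_{l\geq2}G(z_l)$, where
\[
G(z)=\frac1N\binom{n-z}2\frac{h_{z+2}}{h_z}\leq2\left(1-\frac zn+\frac\rho z\right)^2 .
\]
Trajectories that end before $\theta_b$, or leave no room for an added call, receive weight $0$. Under $\QQ$, the durations of the stages can be coupled to be at most $E_j$, with equality for all but $2b$ stages. So the cone is regular unless some $E_j$ exceeds $\Lambda/\rho$ or the exception of Lemma~\ref{th:durations} occurs. This has probability $\bigO(ne^{-\Lambda})$. The density is at most $n^{\bigO(b)}h$, and all the times are at most $\sum_jE_j$, whose moment of order $2b$ is $n^{\bigO(b)}$. The Cauchy--Schwarz inequality gives the first two bounds.

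Now condition on a regular trajectory $Z$. The $l$th call is \emph{early} if $\theta_l<1$, and \emph{late} otherwise. We have $h_2=\bigO(h\rho)=(h/\rho)\,\bigO(u(0)^{-2})$. For the other early calls, \eqref{eq:growth} gives $G(z_l)=\softO(u(\theta_l)^{-2})$. For the late calls we use minimality.

In the forest of informing calls, let $S_l$ be the final number of descendants of the two endpoints of a late call $l$, themselves included. At stage $i$, the informing call multiplies the expected product of $p$ such counts by $1+p/i\leq(1+1/i)^p$. The same holds for the rising factorial of order $p$ of one count. Hence
\[
\EE\prod_{l\text{ late}}S_l\leq\prod_{l\text{ late}}\frac{2n}{z_l},\qquad \EE S_l^p\leq(p+1)!\,(n/z_l)^p .
\]
Since $n/z_l\leq\Lambda D$, the second bound with $p=6b$ shows that $\sum_lS_l\leq n/\log n$, except with probability $n^{-b}$.

By minimality, each late call $l$ has a descendant $w$ that is reached from no other added call. The path of the forest from the call to $w$ occupies one vertex at each time of $[\theta_l,T]$. This vertex must have no idle call with a current descendant of an early call. Those forbidden calls have total rate at least $Z/n-1/\log n$. By~\eqref{eq:integrals}, they are absent with probability $\bigO(\rho/(\rho+n-z_l))$. Distinct late calls forbid disjoint sets of pairs. Summing over the choices of the vertices $w$, we bound the conditional probability of $\mathcal M$ by
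\[
\prod_{l\text{ late}}\bigO\left(\frac{n\rho}{z_l(\rho+n-z_l)}\right).
\]
The error $n^{-b}$ is absorbed, because each fraction is at least $1/n$. For a late call, $\rho/z_l\leq\Lambda$. Distinguishing whether $z_l\geq n/2$, we get $G(z_l)=\softO((\rho+n-z_l)/n)$. So each late call contributes $\softO(\rho/z_l)$, which is $\softO(e^{-y(\theta_l)})$ by~\eqref{eq:growth}.
\end{proof}

We use the Mecke formula \citep[Chapter~4]{LP17} in the following form. For a Poisson process, the expected number of tuples of distinct points with a given property is the integral, against the intensity, of the probability that the property holds once those points are added.

\begin{proposition}\label{th:others}
The probability under $\PP$ that the word is temporally connected, and has neither a pivot nor a tight square, is $\softO(D/n)\,(1-Nx)F(x)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{th:certificate}, we may assume $a+b\leq\log^9n$, and then $\nu=\softO(1)$ by Property~5. There are $\softO(1)^\nu$ possible digraphs $\Gamma$ with cyclomatic number $\nu$, together with a time order on their nodes. We bound the probability of each by the Mecke formula.

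\paragraph{Inputs and outputs.}
Move the origin of time to the last input, and let $s$ be the time of the first output. Let $T^-$ and $T^+$ be the durations of the word before the former and after the latter. The measure on $T$ and on the positions of those two calls becomes
\[
\rho^{-1}e^{-\rho s}\,ds\cdot\rho e^{-\rho T^-}dT^-\cdot\rho e^{-\rho T^+}dT^+ .
\]
So Lemma~\ref{th:outputs} applies independently to the outputs and, in reversed time, to the inputs. By its first two bounds, the existence of such inputs and outputs with an irregular cone, or with $s>\Lambda/\rho$, is negligible. We exclude those cases. Shifting time by $s$ then changes $u$ and $e^y$ by factors $\softO(1)$, and all times are $\bigO(\log n)$. We extend $Z$ by $0$ on $(0,s)$, and by the size of the backward cone of the inputs at negative times.

\paragraph{Arcs.}
Condition on all the calls that touch either cone. The remaining calls are still Poisson processes, and by Property~2 they include all the other nodes of $H$. Each node of $\Gamma$ has intensity at most $n\,dt$ and two uniform endpoints. The endpoints of the inputs are $2a$ distinct uniform vertices, independently of the event in Lemma~\ref{th:outputs}, and likewise for the outputs. The bounds below depend on the endpoints only through their coincidences. At the cost of a constant factor, we may therefore take all the endpoints of the nodes of $\Gamma$ to be independent and uniform. There are $\bigO(1)^\nu$ ways to decide which endpoint carries each end of each arc.

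Consider an arc that leaves the vertex $v$ at time $t$ and arrives on $v'$ at time $t'$. If $v\neq v'$, we record the calls of $H$ at which the corresponding path changes vertex. Each of them leads outside the cones, and the last one leads to $v'$. The total intensity of those sequences is at most
\[
\frac{t'-t}{n}\exp\int_t^{t'}(1-Z/n)=\bigO\left(\frac{t'-t}n\,e^{y(t')-y(t)}\right).
\]
If $v=v'$, we record nothing. The arcs link the endpoints into disjoint paths, so the events $v=v'$ are independent, each of probability $1/n$. Distinct arcs record distinct calls. Hence each arc contributes $\softO(e^{y(t')-y(t)}/n)$. If an arc is required to contain a suppressed node, it contributes a further factor $t'-t$, since in the case $v=v'$ we can record one call of $v$.

\paragraph{Times.}
Call the inputs and outputs \emph{terminals}. For each node other than the last input, write $dt=u(t)\cdot dt/u(t)$, and note that $\int dt/u(t)=\bigO(\log n)$. For the last input, $u^{-2}=\rho u^{-1}$. The probability of $\Gamma$ is thus at most $\softO(1)^\nu h^2\rho^{-2}n^{1-\nu}\sup(UW)$, where the supremum is over the times of the nodes, and
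\[
U=\prod_{\text{terminals}}u(t)^{-1}\prod_{\text{branch nodes}}u(t),\qquad
W=\prod_{\text{terminals}}e^{-|y(t)|}\prod_{\text{arcs}}e^{y(t')-y(t)} .
\]
Let $\alpha=1$ if at least two inputs lie in $[-1,1]$, and $\alpha=0$ otherwise. Define $\beta$ likewise for the outputs. Let $d(\theta)$ be the number of terminals minus the number of branch nodes in $[-\theta,\theta]$. Then $\log U=\int_{1/\rho}^1d(\theta)\,d\theta/\theta$. By Lemma~\ref{th:kernel}(a), $d(\theta)\leq2+\alpha+\beta$ for $\theta\geq\Lambda/\rho$, and always $d(\theta)=\bigO(\nu)$. So $U\leq\softO(1)^\nu\rho^{2+\alpha+\beta}$.

Similarly, $\log W$ is the integral over $|t|\leq\log D$ of the number of arcs spanning $t$, minus the number of terminals on the far side of $t$ from $0$. By Lemma~\ref{th:kernel}(c), this integrand is at most $\nu-\alpha$ for $t<-1$, and at most $\nu-\beta$ for $t>1$. So $W\leq\bigO(1)^\nu D^{2\nu-\alpha-\beta}$. Altogether, the kernels with given $\nu,\alpha,\beta$ have probability at most
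\[
h^2\,n\,\softO(D^2/n)^\nu\,(\rho/D)^{\alpha+\beta}.
\]

\paragraph{Summation.}
By~\eqref{eq:range}, the terms with $\nu\geq2$ sum to $\softO(h^2\rho^2D^2/n)$. Those with $\nu=1$ and $\alpha+\beta\leq1$ are $\softO(h^2\rho D)$. There remains the kernel with $\nu=1$ whose four nodes lie in $[-1,1]$, for which $W=\bigO(1)$. Since there is no tight square, one of its arcs contains a suppressed node. The additional factor $t'-t$ is at most twice the largest of the four values of $u$. So the bound $\rho^4$ on $U$ improves to $2\rho^3$, and this case contributes $\softO(h^2\rho)$. As $\rho D\leq n+\rho$, all three terms are $\softO(D/n)\,h^2\rho(n+\rho)$. We conclude with~\eqref{eq:h}.
\end{proof}

\section{Temporally connected multigraphs}\label{sec:multi}

Let $2n-4\leq m\leq n\log n-Kn\log\log n$. For $m>2n$, define $\lambda>0$, $\chi$ and $\rho$ by
\[
\lambda\coth\lambda=\frac m{2n},\qquad\chi=\cosh\lambda,\qquad\rho=\frac n{2(\chi-1)} .
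\]
For $m\leq2n$, set $\lambda=0$, $\chi=1$ and $\rho=n^2$. Let $\xi$ be the random variable with $\Pr(\xi=k)=x^k[z^k]F(z)/F(x)$. The following lemma is proven in Appendix~\ref{sec:saddle}.

\begin{lemma}\label{th:saddle}
Condition~\eqref{eq:range} holds. We have $\Pr(\xi=m)\geq c\max_k\Pr(\xi=k)$ and $\Pr(\xi=m)\geq c\sqrt\rho/n$. Uniformly for $0\leq i<D/\log n$, we have $\Pr(\xi=m+i)\sim\Pr(\xi=m)$. Moreover,
\[
\frac{[z^m]Nz\Br_2(z)^2}{[z^m]F(z)}=1-\frac1{4\chi-3}+o(1),
\]
and $[z^m]F(z)$ is asymptotic to the right-hand side of~\eqref{eq:closed} when $m-2n\to\infty$.
\end{lemma}

\begin{theorem}\label{th:main}
There is a constant $K$ such that, uniformly for $2n-4\leq m\leq n\log n-Kn\log\log n$,
\[
\tmg_{n,m}\sim[z^m]F(z),
\]
where $F$ is the rational function~\eqref{eq:F}. In particular, $\tmg_{n,2n-4}\sim((n-1)!\,(n-2)!)^2/4$. When $m-2n\to\infty$,
\begin{equation}\label{eq:closed}
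\tmg_{n,m}\sim\frac{\pi^2n^4\chi(4\chi-3)\,e^{-2\lambda\tanh(\lambda/2)}}{16(\chi-1)^4\sqrt{2\pi V}}
\left(\frac{n^2\chi}{2(\chi-1)}\right)^m
\left((1-e^{-\lambda})\,e^{-\lambda/(e^\lambda-1)}\right)^{4n},
\end{equation}
where $V=2n\chi(\chi-1)(\chi\sinh\lambda-\lambda)/\sinh^3\lambda$.

In the whole range, a uniform temporally connected multigraph has a pivot or a square with probability $1-o(1)$. It has a pivot with probability $1-(4\chi-3)^{-1}+o(1)$.
\end{theorem}

\begin{proof}
A \emph{triple} consists of a call $v_1v_2$, a past in which $\{v_1,v_2\}$ is collecting, and a future. The future is either a word in which $\{v_1,v_2\}$ is broadcasting, or a marked word. Here $v_3$ and $v_4$ are the last partners of $v_1$ and $v_2$ in the past. If those do not exist, or if the four vertices are not distinct, we choose two other vertices by any fixed rule. Triples have generating function $Nz\Br_2(\Br_2+\Sq)$, whose coefficients are given by Proposition~\ref{th:gf}.

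\paragraph{Upper bound.}
A word with a pivot comes from a triple. So does a word with a tight square, by cutting at the earlier of its two broadcasting calls. Let $p_k=\tmg_{n,k}/N^k$ and $f_k=[z^k]F(z)/N^k$. Let $\bar p_k$ be the proportion of words of length $k$ that satisfy the event of Proposition~\ref{th:others}. Then $p_k\leq(1+o(1))f_k+\bar p_k$ uniformly in $k$.

Let $L=\lceil D/\log n\rceil$. For $0\leq i<L$, we have $(Nx)^i\sim1$, so $f_{m+i}\sim f_m$ by Lemma~\ref{th:saddle}. The sequence $p_k$ is nondecreasing. Averaging over $i$, and applying Proposition~\ref{th:others}, we obtain
\[
p_m\leq(1+o(1))f_m+\frac1L\sum_{i<L}\bar p_{m+i}
\leq(1+o(1))f_m+\softO\left(\frac D{nL}\right)\frac{f_m}{\Pr(\xi=m)}.
\]
The last term is $\softO(\rho^{-1/2})f_m$.

\paragraph{Lower bound.}
We discard three classes of triples of length $m$, each of proportion $o(1)$.

First, we discard the triples in which $v_1$ or $v_2$ has no call in the past. In the reversed past, $v_1$ is never a parent with probability $\prod_{j=2}^{n-1}(1-1/j)=1/(n-1)$.

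Second, we discard those where $v_3v_4$ is an idle call of the future. Each idle call is uniform among $N_j\geq n^2/5$ pairs, so their proportion is $\bigO(m/n^2)$.

Third, we discard those where a single vertex is collecting in the past. If the reversed past is tame, some $A(u)$ has size $\softO(D)$, so only $\softO(nD)$ pairs are collecting. Those triples are therefore bounded coefficientwise by
\[
\softO(n^2D)\,z\Br_1(\Br_2+\Sq),\qquad\text{hence by}\qquad\softO(D)\,F(z)\,\frac{(n-1)z}{1-N_1z}.
\]
The last fraction has nonnegative coefficients and is at most $1/\rho$ at $z=x$. Since $\Pr(\xi=m)\geq c\max_k\Pr(\xi=k)$, the proportion is $\softO(D/\rho)=o(1)$. By~\eqref{eq:tame} and $\Pr(\xi=m)\geq1/n$, the pasts that are not tame also contribute $o(1)$.

Consider a remaining triple. At the end of the past, the last partner of $v_1$ knows all that $v_1$ knows, and likewise for $v_2$. No vertex is collecting, so the four vertices are distinct. The last calls $v_1v_3$ and $v_2v_4$ form a collecting pair. Hence the word has a pivot if the future is unmarked, and a square if it is marked. The word also determines the triple. Indeed, $v_1v_2$ is its first collecting call, and if the future had two admissible markings (counting the absence of a mark as one), the earlier mark would be an idle call for the other marking. This proves $p_m\geq(1-o(1))f_m$.

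Thus the remaining triples are in bijection with all but a proportion $o(1)$ of the temporally connected words. The number of words with a pivot is at most $[z^m]Nz\Br_2(z)^2$, and at least this number minus the number of discarded triples. Lemma~\ref{th:saddle} gives the other assertions.
\end{proof}

\section{Temporally connected graphs}\label{sec:simple}

For $0\leq s\leq t\leq1$, let
\[
\varphi(s)=\frac{2(\chi-1)}{1+2(\chi-1)s(1-s)},\qquad\psi(s,t)=\int_0^s\varphi+\int_t^1\varphi .
\]

\begin{theorem}\label{th:simple}
For any constant $C$, uniformly for $2n-4\leq m\leq Cn$, we have $\tsg_{n,m}\sim e^{-\kappa}\,\tmg_{n,m}$, where
\[
\kappa=\frac{m^2}{2n^2}+\iint_{0<s<t<1}\left(\psi(s,t)^2+\frac{2\psi(s,t)}t\right)ds\,dt .
\]
In particular, $\tsg_{n,2n-4}\sim((n-1)!\,(n-2)!)^2/(4e^2)$.
\end{theorem}

\begin{proof}
We may assume that $m/n$ converges. By the previous proof, it suffices to find the probability that a uniform triple of length $m$ repeats no pair.

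Give each triple a weight $x^{\text{length}}$. Given the presence and stage of the mark, the numbers $k_j$ of idle calls at the stages of the future and of the reversed past are independent and geometric, with bounded means $N_j/(n(\rho+r_j))$. A deviation of order $n$ in any of their partial sums has exponentially small probability, whereas the length equals $m$ with probability at least $1/n$. So in a uniform triple of length $m$, with high probability, all those partial sums are within $o(n)$ of their means. In particular, each side has $m/2+o(n)$ calls.

Consider one side, and condition on the $k_j$ and on the order in which the vertices join the cone. The parents and the idle calls are then independent. The expected number of idle calls between the vertices of ranks $i<j$ is
\[
\sum_{l<i}\frac{k_l}{N_l}+\sum_{l\geq j}\frac{k_l}{N_l}=\frac{\psi(i/n,j/n)+o(1)}n .
\]
The expected number of pairs of equal idle calls is therefore $\frac12\iint\psi^2+o(1)$. Each parent is uniform among the earlier vertices. By the law of large numbers, the expected number of idle calls that repeat an informing call, given the parents, is $\iint\psi/t+o(1)$ in probability. Each of those coincidences involves one or two of the $\bigO(n)$ idle calls, and an idle call takes any given value with probability $\bigO(n^{-2})$. In each factorial moment, the tuples of coincidences that share an idle call thus contribute $\bigO(1/n)$. So the number of coincidences is asymptotically Poisson. The two sides are conditionally independent, and both are simple with probability $\exp(-\iint(\psi^2+2\psi/t))+o(1)$.

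With high probability, the only calls inside $\{v_1,\ldots,v_4\}$ are $v_1v_3$, $v_2v_4$, $v_1v_2$ and the marked call, if any. Indeed, when no vertex is collecting, the first two are the informing calls of $v_3$ and $v_4$ in the reversed past. Idle calls fall on those six pairs with probability $\bigO(1/n)$. In an unmarked future, $v_3$ and $v_4$ have uniform ranks, so an informing call does with probability $\softO(1/n)$. Also, all degrees are $\softO(1)$ with high probability, by Chernoff's bound.

Finally, relabel the other $n-4$ vertices of the future at random, which preserves the law. The common edges of the two sides that touch $v_1,\ldots,v_4$, or that are adjacent to one another, contribute $\softO(1/n)$ to each factorial moment. The number of common edges is therefore asymptotically Poisson with mean $(m/2)^2/N\sim m^2/(2n^2)$.
\end{proof}

\section{The phase transition}\label{sec:dense}

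Beyond $n\log n$ edges, it becomes cheaper to make all the sets $A(u)$ and $B(w)$ so large that they intersect by chance. Recall that $p_m=\tmg_{n,m}/N^m$.

\begin{theorem}\label{th:dense}
(a) If $m\sim\gamma n\log n$ with $0<\gamma<3/2$, then
\[
\log(1/p_m)=n^{\min(1-\gamma/2,\;3/2-\gamma)+o(1)} .
\]
For $\gamma<1$, we have more precisely $\log(1/p_m)\sim4ne^{-m/(2n)}$.

(b) If $n\log n+2n\log\log n\leq m\leq\frac32n\log n$, a uniform temporally connected multigraph has a pivot or a square with probability $o(1)$.
\end{theorem}

\begin{proof}
\textbf{Pivots and squares.}
Let $cn\log n\leq m\leq\frac32n\log n$ and $\rho\sim ne^{-m/(2n)}$. Equation~\eqref{eq:hasym} in the appendix gives $\log(1/h)=2\rho(1+\log(n/\rho)+o(1))$. Since $(Nx)^{-1}=1+2\rho/(n-1)$, we get
\begin{equation}\label{eq:pivotcost}
h^2(Nx)^{-m}=e^{-(4+o(1))\rho}.
\end{equation}
For $\gamma<1$, Theorem~\ref{th:main} and Lemma~\ref{th:saddle} show that $p_m$ equals this quantity up to a polynomial factor, which proves~(a) in that case. A word with a pivot or a square has a cut where a set of at most four vertices is collecting and broadcasting. This has probability at most $n^{\bigO(1)}h^2$ by~\eqref{eq:cut}, whether or not~\eqref{eq:range} holds. So the right-hand side of~\eqref{eq:pivotcost} also bounds the proportion of those words among the words of length $m$.

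\medskip\noindent\textbf{Lower bound.}
Let $n\log n\leq m\leq\frac32n\log n$ and $M=n^{3/2}e^{-m/n}$. Run the Poisson processes of calls for the fixed time $2t=2m/n-1$, and cut at time $t$. There are more than $m$ calls with probability at most $e^{-cn/\log n}$. Let $k=\lceil2\sqrt{n\log n}\rceil$. Until it reaches size $k$, the cone of a vertex dominates a Yule process of rate $1-k/n$. So $|A(u)|<k$ has probability at most $2ke^{-t}$. Increasing events of a Poisson process are positively correlated \citep[Chapter~20]{LP17}. Hence all the sets $A(u)$ have size at least $k$ with probability at least $e^{-4nke^{-t}}$. The same holds independently for the sets $B(w)$. After a random relabeling of the future, they then fail to intersect pairwise with probability at most $n^2e^{-k^2/n}\leq n^{-2}$. Therefore
\[
p_m\geq e^{-\bigO(M\sqrt{\log n})}.
\]
In the range of~(b), $M\sqrt{\log n}=o(ne^{-m/(2n)})$. Comparison with~\eqref{eq:pivotcost} proves~(b).

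\medskip\noindent\textbf{Upper bound.}
Let $1<\gamma<3/2$, let $\delta>0$ be small, and set $r=\lfloor n^{3/2-\gamma-\delta}\rfloor$. The first $\lfloor\frac n2\log\frac n{4r}\rfloor$ calls leave $(4+o(1))r$ vertices untouched on average. The indicators of those vertices are negatively associated, so Chernoff's bound applies \citep{DR98}. With probability $1-e^{-cr}$ there are at least $r$ of them, and we choose $r$ at random to form a set $U$. We define $W$ in the same way from the last calls. Temporal connectivity requires that the remaining block of $(1/2-\delta+o(1))n\log n$ calls joins each vertex of $U$ to each vertex of $W$. Cut this block in the middle.

A call enlarges a cone of size $X$ with probability at most $2X/n$. So it multiplies the expected rising factorial of order $r$ of $X$ by at most $1+2r/n$. Hence, over half of the block, the cone or backward cone of at most $r$ given vertices exceeds $k'=rn^{1/2-\delta/2}$ with probability at most $n^{-\delta r/3}$.

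Let $j=\lfloor r/\log^3n\rfloor$. There are $e^{o(r)}$ sets of at most $j(1+\log n)$ vertices. Such a set covers the family $(A(u))_{u\in U}$ only if its backward cone at the start of the block contains the independent uniform set $U$. This has probability at most $n^{-\delta r/3}+(k'/n)^r\leq2n^{-\delta r/3}$. The same holds for $(B(w))_{w\in W}$. If neither family has such a cover, Lemma~\ref{th:cover}(a) requires the cone of $U$ and the backward cone of $W$ to share $j^2/4$ vertices. Those cones are independent and uniform given their sizes, which we may assume to be at most $k'$. By Lemma~\ref{th:cover}(b), the probability is $\softO(n^{-\delta})^{j^2/4}$. Thus $p_m\leq e^{-cr}$.

Letting $\delta$ tend to $0$ proves~(a) for $\gamma>1$. The case $\gamma=1$ follows because $p_m$ is monotone.
\end{proof}

\section{Conclusion}

The formula of Theorem~\ref{th:main} holds from the minimal number of edges up to a phase transition at $n\log n+\bigO(n\log\log n)$. Three questions are left open. We have not located the transition inside this window, and above it we have obtained only the exponent of $\log(1/p_m)$. Simple graphs have been counted only for $m=\bigO(n)$, because near $n\log n$ edges the probability of being simple is smaller than our error terms. Finally, the kernels with several cycles have only been bounded. Evaluating them might give further terms of an expansion, as is known for connected graphs.

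\appendix

\section{Saddle-point computations}\label{sec:saddle}

We first evaluate $h$ for any $\rho\to\infty$. Write $\rho=n/(2\cosh\lambda-2)$ and $\eta=n/(e^\lambda-1)$, so that $\eta(n+\eta)=n\rho$. Then $j(n-j)+n\rho=(j+\eta)(n-j+\eta)$, and Stirling's formula gives
\begin{equation}\label{eq:hasym}
h=\bigg(\prod_{j=1}^{n-1}\frac j{j+\eta}\bigg)^2\sim2\pi\rho\left((1-e^{-\lambda})\,e^{-\lambda/(e^\lambda-1)}\right)^{2n}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{th:saddle}]
For $m>2n$, the inequalities $\lambda\leq\lambda\coth\lambda\leq1+\lambda^2/3$ give $\sqrt{3/(2n)}\leq\lambda\leq m/(2n)$. Since $ne^{-\lambda}\leq\rho\leq n/\lambda^2$, Condition~\eqref{eq:range} follows.

By~\eqref{eq:F}, the variable $\xi$ is the sum of a Bernoulli variable of parameter $3Nx/(1+3Nx)$ and of an independent variable $\xi'$. The latter is $2n-4$ plus independent geometric variables, two with ratio $N_jx$ for each $2\leq j\leq n$. Passing to subsequences, we may assume that $m-2n$ is constant or tends to infinity.

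In the first case, $\rho=\Theta(n^2)$, $D=1$ and $\chi\to1$. All the parameters are $\Theta(1/n)$. So $\xi-2n+4$ and $\xi'-2n+4$ are asymptotically Poisson with mean $\Theta(1)$. The assertions follow, and the displayed ratio is $\bigO(Nx)=o(1)$.

In the second case, set $\sigma=\rho/n$. We have
\[
\int_0^1\frac{1/2+\sigma}{\sigma+s(1-s)}\,ds=\lambda\coth\lambda ,
\]
and the integrand has total variation $\bigO(D)$. Comparing sums with integrals, we get
\begin{align*}
\EE\xi&=2\sum_{j=2}^n\frac{N+n\rho}{n\rho+j(n-j)}+\bigO(1)=m+\bigO(D),\\
\operatorname{Var}\xi&\sim2n\left(\tfrac12+\sigma\right)\int_0^1\frac{1/2-s(1-s)}{(\sigma+s(1-s))^2}\,ds
=-\left(\tfrac12+\sigma\right)\frac{d}{d\sigma}\big(2n\lambda\coth\lambda\big)=V .
\end{align*}
Here $V=\Theta(n^2/\rho)$ tends to infinity, and $D=o(\sqrt V)$. The third absolute central moment of each summand is $\bigO(D)$ times its variance. By Lyapunov's theorem, $\xi$ and $\xi'$ are asymptotically normal. Their laws are log-concave without internal zeros. For such laws, asymptotic normality with diverging variance implies the uniform local limit theorem \citep{Be73}. Hence $\Pr(\xi=k)$ and $\Pr(\xi'=k)$ are at most $(1+o(1))(2\pi V)^{-1/2}$ for all $k$, and are asymptotic to $(2\pi V)^{-1/2}$ for $k=m+\bigO(D)$. This proves the assertions on $\xi$. The displayed ratio is $4Nx/(1+3Nx)+o(1)$, and $Nx\sim1-1/\chi$.

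Finally, $[z^m]F(z)\sim F(x)x^{-m}/\sqrt{2\pi V}$. We have $1-Nx\sim1/\chi$ and $h_2\sim\rho h$, so
\[
F(x)\sim\frac{4\chi-3}{4\chi}\,(\chi\rho h)^2,\qquad
x^{-m}=\left(\frac{n^2\chi}{2(\chi-1)}-\frac n2\right)^m\sim\left(\frac{n^2\chi}{2(\chi-1)}\right)^me^{-2\lambda\tanh(\lambda/2)} .
\]
Together with~\eqref{eq:hasym}, this gives the right-hand side of~\eqref{eq:closed}.
\end{proof}

\end{document}
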